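\documentclass[letterpaper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,framed}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{innerrst}{Theorem}
\newenvironment{rsttheorem}[1]{\renewcommand\theinnerrst{#1}\innerrst}{\endinnerrst}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\EXPSPACE}{\ensuremath{\mathsf{EXPSPACE}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\leg}{\mathrm{leg}}

\title{The Complexity of Dynamic Network Loading}
\author{Claude}
\date{Autonomous unpublished manuscript}

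\begin{document}
\maketitle

\begin{abstract}
Network loading is the task of computing the queues and travel times that result from given path inflow rates. It is the basic subroutine of dynamic traffic assignment, but its computational complexity has been open even for the Vickrey queueing model. We prove that, in this model, network loading is \EXPSPACE-complete. It is \PSPACE-complete on acyclic networks, and also if all numbers are written in unary. In the acyclic case, hardness holds even if every path meets at most two queues. The lower bounds extend to approximation: for instances of encoding length~$L$, it is just as hard to estimate the travel time of one particle, or the total travel time, within a factor of $2^{L^{1-\varepsilon}}$. As a consequence, the value of a multi-commodity system optimum is \PSPACE-hard to approximate within the same factor.

The proofs rely on \emph{signal programs}, which transform real functions by linear combinations, time changes and running minima. We show that such programs simulate alternating Turing machines, and that first-in first-out queues with fixed routes can execute them.
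\end{abstract}

\section{Introduction}

Dynamic flows, introduced by Ford and Fulkerson~\cite{FF58}, describe how traffic moves through a network over time. The standard way of adding congestion is the queueing model of Vickrey~\cite{Vickrey69}. Every edge has a capacity and a free flow travel time, and flow exceeding the capacity waits in a first-in first-out (FIFO) queue. This model underlies much of the theory of dynamic equilibria, see for instance~\cite{KS11,CCL15,CCO22}.

Before one can ask whether a routing is an equilibrium or an optimum, one has to know which travel times it produces. This is the \emph{network loading problem}: given the inflow rate of every path, determine the resulting flow. The problem involves no route choice and has a unique solution. For piecewise constant inflows it can be solved by simulating the queues from one change of a flow rate to the next. However, each such change is passed on to all paths that share a queue, so the number of events can multiply from edge to edge. This leaves open whether a better algorithm exists, in particular if one only wants a rough estimate of a single number.

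Graf, Harks and Schwarz~\cite{GHS24} solved the inverse problem of decomposing a dynamic edge flow into walk inflows. In their conclusion they point out that the complexity of network loading is unresolved for the Vickrey model, and refer to the open problems posed by Skutella in~\cite[Section~4.6]{Dagstuhl22}. They also name the computation of system optimal flows in this model as a fundamental open problem.

\subsection{Our Results}

We consider networks with one source and one destination, positive free flow travel times, and explicitly listed simple paths with piecewise constant inflow rates. Our main result determines the complexity of loading them.

\begin{rsttheorem}{\ref{thm:general} (informal)}
Network loading in the Vickrey model is \EXPSPACE-complete. It remains \EXPSPACE-hard if travel times are only required up to an exponential factor.
\end{rsttheorem}

By the space hierarchy theorem, this excludes polynomial time algorithms without any unproven assumption. The instances behind the theorem contain cycles and have a long time horizon. Removing these features lowers the complexity by one exponential.

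\begin{rsttheorem}{\ref{thm:acyclic} (informal)}
Network loading is \PSPACE-complete on acyclic networks and on networks with small integer data. It is \PSPACE-hard to approximate even if both restrictions hold and every path meets at most two queues.
\end{rsttheorem}

In particular, there is no pseudo-polynomial algorithm and no approximation scheme unless $\mathsf{P}=\PSPACE$. The number two cannot be lowered. If every path meets at most one queue, the inflow of each queue is a sum of shifted input functions, and the loading has polynomial size.

\subsection{Challenges and Technical Contributions}

The upper bounds come from evaluating the flow equations layer by layer. For the lower bounds we have to build a computer out of FIFO queues, with no priorities, no blocking and no decisions of the particles.

\begin{description}[leftmargin=1em]
\item[Encoding.] We store information in the deviation of a cumulative flow from a fixed schedule. This deviation is a function of time, so it can hold many bits. A queue that never runs empty adds the deviations of the entering flows and imprints the sum on a new flow. In doing so it can stretch or compress time. A queue that operates exactly at capacity computes a running minimum. These operations suffice to evaluate all positions of a two-player game in parallel, using a constant number of operations per move (Lemma~\ref{lem:game}).

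\item[Distortion.] A queue does not perform these operations exactly, because a deviation also shifts the time at which it is passed on. The resulting error is quadratic in the size of the deviation. We therefore let the network first produce an extremely small deviation, and run the whole computation at that scale (Lemma~\ref{lem:error}).

\item[Amplification.] The answer is then far too small to affect travel times noticeably. We enlarge it by imprinting one deviation on several flows, one after the other, and merging these flows so that they arrive simultaneously (Lemma~\ref{lem:amp}).

\item[Repetition.] For \EXPSPACE-hardness, the same edges must be used exponentially often. This requires exactly periodic inflows with exponentially many periods, which cannot be listed in the input. We generate them inside the network by repeated doubling (Lemma~\ref{lem:train}).
\end{description}

\subsection{Applications}

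In our acyclic instances every path can be turned into a commodity that has only one route. Hence, the minimum total travel time in a multi-commodity Vickrey network is \PSPACE-hard to approximate within an exponential factor (Theorem~\ref{thm:opt}). This gives a negative answer to the system optimum problem of~\cite{GHS24} for the multi-commodity case. We make no claim about the single-commodity case.

The construction also shows that network loading is badly conditioned. In a network of size polynomial in~$n$, changing one inflow rate by $2^{-2^n}$ can change the total travel time by a factor of~$2^n$ (Corollary~\ref{cor:sensitive}).

\subsection{Related Work}

Existence, uniqueness and continuity of network loadings were studied by Meunier and Wagner~\cite{MW10} and by Cominetti, Correa and Larr\'e~\cite{CCL15}. Sering, Vargas Koch and Ziemke~\cite{SVZ21} showed that a packet model with fixed paths converges to the Vickrey loading as the discretization is refined. Our results imply that no such discretization can be both efficient and accurate on all instances. Cominetti, Correa and Olver~\cite{CCO22} constructed equilibria with exponentially many phases. This shows that explicit descriptions of Vickrey flows can be large, but not that individual travel times are hard to compute. We are not aware of an earlier hardness result for Vickrey network loading, not even $\mathsf{NP}$-hardness.

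For flow-independent travel times, minimum cost flows over time~\cite{KW04} and multi-commodity flows over time~\cite{HHS07} are $\mathsf{NP}$-hard. If flow may be stored at nodes, quickest multi-commodity flows admit a fully polynomial approximation scheme~\cite{FS07}. In these problems the difficulty lies in choosing the flow. Structural properties of system optima in the Vickrey model are studied in~\cite{GHS25}.

The closest simulation result that we know is due to Gamarnik and Katz~\cite{GK09}. They encode counter machines in queueing networks with discrete jobs and buffer priorities. For subcritical FIFO fluid networks with constant arrival rates and class-independent service rates, Bramson~\cite{Bramson96} proved stability by an entropy argument, whereas time-varying arrivals can make FIFO networks unstable~\cite{AAFLLK01}. These results motivate the pulsed inflows in our amplifier.

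Several of our ideas have their origin in complexity theory. Operating on exponentially long tables in parallel is the principle of the vector machines of Pratt and Stockmeyer~\cite{PS76}. Hiding a computation in small, fine-scale features of a real function appears in the work of Ko~\cite{Ko83} and Kawamura~\cite{Kawamura10} on differential equations. Our game is a variant of the tiling games of Chlebus~\cite{Chlebus86}.

\section{The Model}\label{sec:model}

\subsection{Network}

A network is a directed graph $G=(V,E)$ with a source~$s$ and a destination~$d$. Each edge~$e$ has a rational free flow travel time $\tau_e>0$ and a rational capacity $\nu_e>0$. We allow parallel edges, which can be removed by subdivision. An \emph{instance} consists of a network and a list of simple $s,d$-paths~$P$ with inflow rates $h_P:\R\to\R_{\ge0}$. Each $h_P$ is a step function that vanishes outside an interval $[0,t_{\max}]$. It is given by the list of its rational breakpoints and values. We write $L$ for the binary encoding length of the instance.

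\subsection{Dynamic Flows}

Let $F_{P,j}(t)$ be the volume of flow on~$P$ that has entered the $j$-th edge $P[j]$ by time~$t$. For $j=|P|+1$ it is the volume that has reached~$d$. The cumulative inflow of an edge is $F_e=\sum_{P[j]=e}F_{P,j}$. Its queue and its exit time function are
\begin{equation}\label{eq:queue}
q_e(t)=\max_{t'\le t}\bigl(F_e(t)-F_e(t')-\nu_e(t-t')\bigr),\qquad T_e(t)=t+\tau_e+\frac{q_e(t)}{\nu_e}.
\end{equation}
The \emph{network loading} is the family of continuous nondecreasing functions that vanish for $t\le0$ and satisfy
\begin{equation}\label{eq:fifo}
F_{P,1}(t)=\int_{-\infty}^t h_P(\theta)\,\mathrm d\theta,\qquad F_{P,j+1}\bigl(T_{P[j]}(t)\bigr)=F_{P,j}(t).
\end{equation}
The function $T_e$ is continuous, nondecreasing and surjective, and $F_e$ is constant on every interval on which $T_e$ is constant. So \eqref{eq:fifo} determines the outflows of~$e$ up to time $t+\tau_e$ from its inflows up to time~$t$. Hence, the loading exists and is unique (cf.~\cite{CCL15}).

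We use three standard facts without further mention. The outflow rate of~$e$ is at most~$\nu_e$. No queue forms if the inflow rate never exceeds~$\nu_e$. Finally, flows that travel along a common subpath can be split or merged there without changing any exit time.

We denote by $D_P(\theta)=(T_{P[|P|]}\circ\dots\circ T_{P[1]})(\theta)-\theta$ the travel time of the particle entering $P$ at time~$\theta$. The \emph{total travel time} is
\[
C=\sum_P\int h_P(\theta)D_P(\theta)\,\mathrm d\theta=\sum_P\int\bigl(F_{P,1}(t)-F_{P,|P|+1}(t)\bigr)\,\mathrm dt .
\]
If $Q$ is the total volume of flow, all particles have arrived by time $H=t_{\max}+\sum_e(\tau_e+Q/\nu_e)$. In particular, $C\le QH$.

\subsection{The Network Loading Problem}

We study two decision problems. Given an instance and a rational number~$B$, the first asks whether $C\le B$. The second receives a path~$P$ and a time~$\theta$ in addition, and asks whether $D_P(\theta)\le B$. To \emph{approximate} a value within a factor~$\rho$ means to compute a number between the value and $\rho$ times the value.

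\begin{framed}\centering
How hard is it to compute, or to approximate, the travel times of a network loading?
\end{framed}

Our main theorems answer this question. Hardness refers to polynomial time reductions.

\begin{theorem}\label{thm:general}
Both decision problems are \EXPSPACE-complete. For every $\varepsilon\in(0,1)$, it is \EXPSPACE-hard to approximate $C$ or $D_P(\theta)$ within a factor of $2^{L^{1-\varepsilon}}$.
\end{theorem}

\begin{theorem}\label{thm:acyclic}
Both decision problems are \PSPACE-complete on acyclic networks, and also on arbitrary networks if all data are integers written in unary. Moreover, consider acyclic instances in which every path contains at most two edges that ever have a queue. On these, it is \PSPACE-hard to approximate $C$ or $D_P(\theta)$
\begin{enumerate}[label=\alph*),nosep]
\item within a factor of $2^{L^{1-\varepsilon}}$, for every $\varepsilon\in(0,1)$, and
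\item within a factor of $|E|^c$, for every constant $c$, even for integer data written in unary.
\end{enumerate}
\end{theorem}

\section{Signal Programs}\label{sec:programs}

The lower bounds pass through a model of computation that acts on continuous functions on $X=[-2,2]$. Throughout, piecewise linear functions are continuous and have finitely many pieces and rational data, unless they are defined on an unbounded interval. A \emph{time change} is a strictly increasing piecewise linear map $\varphi:X\to X$, not necessarily surjective.

\begin{definition}
An \emph{instruction} creates a new function~$f$ from existing functions~$f_i$ in one of two ways:
\[
\text{(L)}\quad f=\sum_i c_i\cdot (f_i\circ\varphi_i),\qquad\qquad
\text{(M)}\quad f(u)=\min_{u\le v\le 2}f_1(v).
\]
Here, the $c_i$ are rational and the $\varphi_i$ are time changes. A \emph{block} is a finite sequence of instructions that maps a tuple of input functions to a tuple of output functions. A \emph{signal program} $\mathcal B_1^{R_1}\cdots\mathcal B_\ell^{R_\ell}$ starts with the single function $\id(u)=u$. It applies the block $\mathcal B_1$ a total of $R_1\ge1$ times, then $\mathcal B_2$ a total of $R_2\ge1$ times, and so on, and ends with a single function. Its \emph{running time} is $R=\sum_iR_i$.

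For an integer $\kappa\ge1$, the program is \emph{$\kappa$-positive} if all values of its output lie in $2^{-\kappa}[\frac12,\frac32]$. It is \emph{$\kappa$-negative} if they all lie in $-2^{-\kappa}[\frac12,\frac32]$.
\end{definition}

We say that an instance has \emph{unique routes} if the following holds. Every listed path has its own first and last edge. Moreover, after splitting $s$ and~$d$ into one node per path, every listed path is the only walk between its end nodes. Our main technical result says that queues can execute signal programs. It is proved in Section~\ref{sec:simulation}.

\begin{theorem}\label{thm:simulation}
Fix a finite set of blocks. Given a program over this set and integers $\kappa\ge1$ and $\rho\ge2$, one can construct an instance, a path~$P$, a time~$\theta$ and numbers $B,B'>0$ such that
\begin{itemize}[nosep]
\item $C\le B$ and $D_P(\theta)\le B'$ if the program is $\kappa$-negative, and
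\item $C>\rho B$ and $D_P(\theta)>\rho B'$ if the program is $\kappa$-positive.
\end{itemize}
The construction has two versions.
\begin{enumerate}[label=\alph*)]
\item It takes time polynomial in $\ell$, $\log R$, $\log\kappa$ and $\log\rho$.
\item It takes time polynomial in $R$, $\kappa$ and $\log\rho$. The instance is acyclic and has unique routes, and every path contains at most two edges that ever have a queue. All data are integers bounded by a polynomial in $R$, $\kappa$ and~$\rho$.
\end{enumerate}
In both versions the graph does not depend on~$\rho$, and $L$ is at most $\log_2\rho$ times a polynomial in the other parameters of the time bound.
\end{theorem}

\section{The Complexity of Network Loading}

We first prove the upper bounds. We then show that signal programs simulate alternating Turing machines, and deduce the main theorems.

\subsection{Upper Bounds}

Let $\tau_{\min}=\min_e\tau_e$. The \emph{depth} $\Theta$ of an instance is $|V|$ if the graph is acyclic, and $\lceil H/\tau_{\min}\rceil$ otherwise.

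\begin{lemma}\label{lem:upper}
Both decision problems can be solved in space polynomial in $L$ and~$\Theta$.
\end{lemma}

\begin{proof}
A \emph{sweep} maps a family $(F_{P,j})$ to a new one. It sets $F_{P,1}$ to the cumulative path inflow, and computes each new $F_{P,j+1}$ from the old family by \eqref{eq:queue} and~\eqref{eq:fifo}. Start with the zero family. After $r$ sweeps, all functions agree with the loading up to time $r\tau_{\min}$. They are nondecreasing and bounded by the volume of their path, so agreement up to time~$H$ implies agreement everywhere. In an acyclic graph, after $r$ sweeps the functions are correct at the first $r$ nodes of a topological order. In both cases, $\Theta$ sweeps produce the loading.

We represent each function by a list of points of its graph, between which it is linear and outside of which it is constant. Numbers are stored as unreduced fractions. Consider an edge~$e$, and let $t_1<t_2<\dots$ be the listed times of the functions entering it. Then
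\[
q_e(t_i)=\max_{i'\le i}\bigl(F_e(t_i)-F_e(t_{i'})-\nu_e(t_i-t_{i'})\bigr).
\]
After each $t_i$, and before the next listed time, $q_e$ has at most one further breakpoint, at which the queue runs empty. The new function $F_{P,j+1}$ is given by the points $(T_e(t),F_{P,j}(t))$, where $t$ ranges over all these times. Each new number is an arithmetic expression in $O(L)$ old numbers and input numbers, which are selected by comparisons. So a sweep multiplies both the number of points and the length of the numbers by at most a polynomial in~$L$. All lists therefore have size $S\le L^{O(\Theta)}$.

Sorting, comparisons, and iterated sums and products of fractions have uniform circuits of polylogarithmic depth. They can thus be computed in polylogarithmic space~\cite{Borodin77}. Hence, any bit of the output of a sweep can be computed from its input in space polynomial in $\log S$. We do not store the lists but recompute their bits on demand, which multiplies the space by~$\Theta$. Finally, $C$ is a signed sum of trapezoid areas, and $D_P(\theta)$ is obtained by evaluating $|P|\le L$ exit time functions. Both are handled in the same way.
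\end{proof}

\subsection{Lower Bounds}

We use alternating Turing machines in the following normal form, which can be achieved with polynomial overhead. There is a single tape. The head starts on cell~1, moves by one cell in each step, and never moves left of cell~1. In a non-halting state there are two transitions for each tape symbol, indexed by a bit. They may coincide, and they do so in the first step. The choice is existential after an odd number of steps and universal after an even number.

\begin{lemma}\label{lem:game}
For every such machine there is a finite set of blocks with the following property. Let an input of length~$n$ and a bound~$m\ge1$ on the length of all its computations be given. In time polynomial in $n$ and $\log m$, one can compute a program and an integer~$\kappa$ with $\ell=O(n)$ and $R,\kappa=O((n+m)^2)$. The program is $\kappa$-positive if the machine accepts and $\kappa$-negative otherwise.
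\end{lemma}

\begin{proof}
We encode the machine by a game, express the value of the game by running minima, and then write down the program.

\paragraph{The game.}
Pad the input with a blank if necessary, so that $n$ is odd. Let $N\in\{n+m+4,n+m+5\}$ be even and let $M=(m+1)N+1$. The \emph{letters} are the tape symbols, the triples (state, tape symbol, bit), and two symbols $\top,\bot$. A play is a sequence of letters $a_1,\dots,a_M$, read as consecutive configurations of length~$N$. A triple marks the head, and its bit selects the next transition. The letters $a_1,\dots,a_n$ are fixed and describe the input with the head on cell~1. For $k>n$, the existential player chooses $a_k$ if $k$ is even, and the universal player does so otherwise. The legal choices are as follows.
\begin{itemize}[nosep]
\item If $a_{k-1}\in\{\top,\bot\}$, then $a_k=a_{k-1}$.
\item Otherwise, $a_k$ is the content after one step of a cell with content $a_{k-N}$ and neighbors $a_{k-N-1},a_{k-N+1}$. Letters with nonpositive index count as blanks. If the head arrives in a non-halting state, both bits are legal. If it arrives in an accepting or rejecting state, then $a_k$ is $\top$ or~$\bot$, respectively.
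\end{itemize}
The existential player wins if $a_M=\top$. The head never reaches cell~$N$ and never moves left from cell~1, so the ends of consecutive configurations do not interfere. After $r$ steps the index of the head has the parity of $r+1$, so each bit is chosen by the correct player. Hence, the existential player has a winning strategy if and only if the machine accepts.

Let $b\ge4$ be a power of two, large enough to identify the letters with distinct \emph{odd} digits in base~$b$. We identify $a_1\dots a_k$ with the integer that has these digits, $a_k$ being the least significant one, and read leading zeros as blanks. For an integer $j\ge0$, let $\leg(j)=1$ if its last digit is a legal continuation of the others, and $\leg(j)=0$ otherwise. Whenever the four digits inspected by the rules do not make sense, we declare the blank to be the only legal letter. Thus, every integer has a legal continuation, $\leg(j)=0$ for even~$j$, and $\leg(j)$ depends only on the digits of~$j$ at the positions $0,1,N-1,N,N+1$. The form of this dependence is determined by the machine alone.

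Let $\chi(j)=1$ if the last digit of~$j$ is~$\top$, and $\chi(j)=0$ otherwise. Define
\[
v_M(j)=2\chi(j)-1,\qquad v_{k-1}(J)=\max_{j\in\mathcal L(J)}\bigl(-v_k(j)\bigr),
\]
where $\mathcal L(J)=\{j:\lfloor j/b\rfloor=J,\ \leg(j)=1\}$. Then $v_k=1$ means that the player whose turn is next wins. Since $n$ and $M$ are odd, the machine accepts if and only if $v_n(J_0)=1$, where $J_0$ is the integer $a_1\dots a_n$.

\paragraph{Running minima.}
Let $\psi(j)=(j\bmod b)+\leg(j)$, and extend $\psi$ and $\chi$ to $[0,\infty)$ by linear interpolation. Both vanish at multiples of~$b$. Moreover, $0\le\psi\le b$ and $\psi$ is $b$-Lipschitz. With $\gamma=1/(4b^2)$, define $W_k:[0,2b^k]\to\R$ by $W_M=1-2\chi$ and
\begin{equation}\label{eq:rec}
W_{k-1}(y/b)=\min_{y\le y'\le 2b^k}\bigl(y'-\psi(y')+1-\gamma W_k(y')\bigr)-y .
\end{equation}

\begin{claim}\label{claim:W}
For $n\le k\le M$, the function $W_k$ is $2b^2$-Lipschitz and satisfies $|W_k|\le b$. Moreover, $W_k(j)=-\gamma^{M-k}v_k(j)$ for all integers $0\le j<b^k$.
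\end{claim}

\begin{proof}
This is clear for $k=M$. Assume it holds for~$k$. Then $\gamma W_k$ is $\frac12$-Lipschitz and $|\gamma W_k|\le\frac12$. The right-hand side of \eqref{eq:rec} is at least $1-b-\frac12$. Taking $y'=y$ shows that it is at most~$\frac32$. A running minimum does not increase the Lipschitz constant, so the right-hand side has Lipschitz constant at most $b+\frac52\le2b$. This proves the first two statements for $k-1$.

Now let $y=bJ$ for an integer $0\le J<b^{k-1}$, and put $g(y')=y'-\psi(y')+1-bJ$. For integers $j\ge bJ$ we have
\[
g(j)=b\bigl(\lfloor j/b\rfloor-J\bigr)+1-\leg(j).
\]
This is $0$ on $\mathcal L(J)$ and at least~$1$ elsewhere. No two elements of $\mathcal L(J)$ are adjacent. Hence, $g(y')\ge\min\{1,|y'-j|\}$ for every real $y'\ge bJ$, where $j$ is a nearest element of~$\mathcal L(J)$. On the other hand, $|\gamma W_k(y')-\gamma W_k(j)|\le\min\{1,|y'-j|\}$. The minimum in \eqref{eq:rec} is therefore attained on $\mathcal L(J)$, and
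\[
W_{k-1}(J)=\min_{j\in\mathcal L(J)}\gamma^{M-k+1}v_k(j)=-\gamma^{M-k+1}v_{k-1}(J).\qedhere
\]
\end{proof}

\paragraph{The program.}
All blocks except the last pass on the function~$\id$. This makes every fixed piecewise linear function~$f$ available: for large~$c$, both $\varphi=\id/2+f/c$ and $\varphi'=\id/2$ are time changes, and $f=c(\id\circ\varphi-\id\circ\varphi')$.

An \emph{$i$-table} is a function that vanishes outside $(0,1)$ and is linear between consecutive multiples of~$b^{-i}$. Its \emph{entries} are its values at $j/b^i$ for $0\le j<b^i$. The \emph{concatenation} of tables $f_0,\dots,f_{A-1}$ is $\sum_a f_a\circ\varphi_a$, where the time change $\varphi_a$ maps $[a/A,(a+1)/A]$ affinely onto $[0,1]$. This is a single instruction. Concatenating $b$ copies of an $i$-table gives an $(i+1)$-table whose entries ignore the new leading digit. We call this \emph{adding a digit}.

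For each of the $b^3$ values of the digits at positions $N-1,N,N+1$, the dependence of~$\psi$ on the last two digits is a fixed $2$-table. We create these tables and add $N-3$ digits to each. We then concatenate them in order and add $M-N-1$ further digits. The result is the $(M+1)$-table with entries~$\psi(j)$. After the time change $u\mapsto u/b$, it equals $\psi(b^Mu)$ on $[0,2]$. In the same way we obtain $\chi(b^Mu)$ from a $1$-table by adding $M$ digits. Multiplying $\id$ by~$b$ a total of $M$ times gives $b^Mu$.

Next, we maintain three functions that agree on $[0,2]$ with $b^ku$, $\psi(b^ku)$ and $W_k(b^ku)$. By \eqref{eq:rec}, one fixed block leads from $k$ to $k-1$. It updates the third function using (M), and then applies the time change $u\mapsto u/b$ to the first two. We repeat this block $M-n$ times.

Finally, we apply to the third function the time changes $u\mapsto(a_i+u)/b$ for $i=1,\dots,n$, then $3M+4$ times the time change $u\mapsto u/b$, and negate the result. The output is
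\[
u\mapsto -W_n\bigl(J_0+b^{-3M-4}u\bigr),\qquad u\in X.
\]
By Claim~\ref{claim:W}, it differs from $\gamma^{M-n}v_n(J_0)$ by at most $4b^{-3M-2}\le\gamma^{M-n}/2$, where we used $\gamma\ge b^{-3}$. The lemma follows with $\kappa=(M-n)\log_2(4b^2)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:acyclic}]
The depth is always at most exponential in~$L$. It is polynomial in the input size for acyclic networks and for unary integer data. So Lemma~\ref{lem:upper} gives all upper bounds.

By Chandra, Kozen and Stockmeyer~\cite{CKS81}, every language in \EXPSPACE{} is decided by an alternating machine in time $2^{n^{O(1)}}$, and every language in \PSPACE{} by one in time $n^{O(1)}$. Both classes are closed under complement. We apply Lemma~\ref{lem:game}, followed by version~a) of Theorem~\ref{thm:simulation} in the first case and version~b) in the second. An approximation within factor~$\rho$ then decides the language.

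We have $L\le p(n)\log_2\rho$ for a polynomial~$p$. Choosing an integer $\log_2\rho\ge p(n)^{1/\varepsilon}$ that is polynomial in~$n$ gives $L^{1-\varepsilon}\le\log_2\rho$. For unary data we choose $\rho=|E|^{\lceil c\rceil}$, which is possible because the graph does not depend on~$\rho$. All numbers in version~b) are then polynomially bounded.
\end{proof}

\section{System Optimal Flows}

In the \emph{multi-commodity system optimum problem} we are given a network and commodities~$i$. Each has a source~$s_i$, a destination~$d_i$ and a step function~$r_i$ as its inflow rate. The task is to split each $r_i$ into measurable inflow rates of $s_i,d_i$-walks such that the total travel time of the resulting loading is minimal (cf.~\cite{GHS25}).

\begin{theorem}\label{thm:opt}
For every $\varepsilon\in(0,1)$, it is \PSPACE-hard to approximate the optimal value of the multi-commodity system optimum problem within a factor of $2^{L^{1-\varepsilon}}$, even on acyclic networks. For unary integer data, the same holds for the factor $|E|^c$ with any constant~$c$.
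\end{theorem}

\begin{proof}
The hard instances of Theorem~\ref{thm:acyclic} come from Theorem~\ref{thm:simulation}b) and so have unique routes. Split $s$ and~$d$, and turn each path~$P$ into a commodity with inflow rate~$h_P$. There is exactly one feasible solution, and its value is~$C$. The encoding length grows by a polynomial that does not depend on~$\rho$, so $\rho$ can be chosen as before.
\end{proof}

\section{Executing Signal Programs with Queues}\label{sec:simulation}

This section proves Theorem~\ref{thm:simulation}. We first define circuits whose gates obey an exact nonlinear law, and realize them by queues. We then show that these circuits follow a signal program closely as long as the signals are small. Finally, we amplify the result and turn it into a travel time.

\subsection{Gates and Circuits}

Let $I=[-3,3]$ and $I^+=[-4,4]$. A \emph{signal} is a continuous function on~$I$. A \emph{gate} has a rational capacity~$\nu$. From its input signals it determines a \emph{delay}~$\delta$ for each of its outputs. There are two kinds of gates.

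\paragraph{Linear gates.}
A linear gate has $k\ge1$ inputs and $l\ge0$ outputs. It is specified by a strictly increasing piecewise linear function $\Gamma:I\to\R$ and rational offsets $\theta_1,\dots,\theta_l$ with $I^++\theta_j\subseteq\Gamma(I)$. Let $\varphi_j(u)=\Gamma^{-1}(u+\theta_j)$ and $I_j=\varphi_j(I^+)$. We require
\begin{equation}\label{eq:admissible}
\nu\,\Gamma'(t)>k+\Gamma'(t)\cdot|\{j:t\in I_j\}|\qquad\text{for all but finitely many }t\in I.
\end{equation}
If $z$ is the sum of the input signals, the delay of output~$j$ is $\delta=(z\circ\varphi_j)/\nu$, defined on~$I^+$.

\paragraph{Reflecting gates.}
A reflecting gate has one input and one output. Its input~$x$ must come from a linear gate of capacity at most $\nu-3$. Its delay is defined on~$I$ by $\delta(u)=0$ for $u\le-2$ and
\[
\delta(u)=\frac1\nu\Bigl(x(u)-\min_{-2\le v\le u}x(v)\Bigr)\qquad\text{for }u\ge-2 .
\]

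In both cases, an output signal~$y$ satisfies the \emph{gate law} if
\begin{equation}\label{eq:law}
y\bigl(u+\delta(u)\bigr)=-\delta(u)\qquad\text{whenever }u+\delta(u)\in I .
\end{equation}
If $|\delta|\le1$, then every $t\in I$ has the form $u+\delta(u)$, by the intermediate value theorem. For reflecting gates this uses $\delta(-3)=0$ and $\delta(3)\ge0$. The gate law then describes $y$ on all of~$I$.

A \emph{wire} joins one output of a gate to one input of another gate. A \emph{module} is a finite acyclic arrangement of gates and wires, with some external input and output wires, that satisfies three conditions:
\begin{itemize}[nosep]
\item Every wire leaving a gate with several outputs is internal and enters a gate with one input.
\item No gate has both an external input wire and an external output wire.
\item The input wire of every reflecting gate is internal.
\end{itemize}
A \emph{circuit} $\mathcal M_1^{R_1}\cdots\mathcal M_\ell^{R_\ell}$ consists of $R_1$ copies of the module $\mathcal M_1$, then $R_2$ copies of $\mathcal M_2$, and so on. The $j$-th output wire of each copy is the $j$-th input wire of the next. The circuit has one input wire and one output wire. The signal on its input wire, called the \emph{seed}, is either $t\mapsto t/2$ or a rational constant in $[-\frac12,\frac12]$.

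\subsection{Periodic Inflows}

All copies of a module will share the same edges. The next lemma supplies the periodic inflows that this requires.

\begin{lemma}\label{lem:train}
Let $h$ be a rational step function on $[0,\Pi)$ with strictly positive values, let $R\ge1$ be an integer, and let $t_0\ge2\lfloor\log_2R\rfloor+1$ be rational. In time polynomial in the encoding lengths of $h$, $R$ and~$t_0$, one can construct an acyclic network and paths with step function inflows, each leading from~$s$ to~$d$ or to a node~$v$, with the following property. The total flow arriving at~$v$ consists of exactly $R$ consecutive periods of~$h$, starting at time~$t_0$.
\end{lemma}

\begin{proof}
For $R=1$ a single edge suffices. Otherwise let $R'=\lfloor R/2\rfloor$. Let the steps of~$h$ have lengths $\lambda_i$ and values~$h_i$, and let $\nu$ be the power of two with $4\max h\le\nu<8\max h$. Define a step function~$\tilde h$ with lengths and values
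\[
\tilde\lambda_i=\frac{2h_i\lambda_i}{\nu},\qquad \tilde h_i=\nu\Bigl(\frac{\nu}{2h_i}-1\Bigr)\ge\nu .
\]
Recursively, send $R'$ periods of $\tilde h$ into a new edge of capacity~$\nu$ and free flow time~$1$, starting at time $t_0-2$. During exactly the same time interval, let two new paths enter this edge at rate $\nu/2$ each.

The edge works at full capacity throughout. The volume entering during step~$i$ is $(\tilde h_i+\nu)\tilde\lambda_i=\nu\lambda_i$, so it takes time $\lambda_i$ to leave. Each new path contributes $\nu\tilde\lambda_i/2=h_i\lambda_i$ to this volume, evenly mixed. Hence, each new path leaves the edge with exactly $R'$ periods of~$h$. We lead the two paths to~$v$ along edges with free flow times $1$ and $1+R'\Pi$, and send the flow~$\tilde h$ to~$d$. If $R$ is odd, the last period is sent directly from $s$ to~$v$. All auxiliary edges get capacities large enough to avoid queues.

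It remains to bound the numbers. Let $\omega=\max h/\min h$ and $\beta=\nu/(2\max h)\ge2$. Then
\[
\frac{\max\tilde h}{\min\tilde h}=\frac{\omega\beta-1}{\beta-1}\le2\omega,\qquad \max h\le\max\tilde h\le32\,\omega\max h .
\]
The recursion has at most $\log_2R$ levels, so $|\log_2\nu|$ is polynomially bounded on all of them. The pair (length, volume) of a step is transformed by the linear map $(\lambda,\mu)\mapsto(2\mu/\nu,\ \nu\lambda-2\mu)$. Over a common denominator, each level therefore adds only polynomially many bits.
\end{proof}

\subsection{Realizing Circuits}

\begin{lemma}\label{lem:realize}
Fix a finite set of modules. Given a circuit over this set and a seed, one can construct an instance with a node~$v^*$ and a time~$c^*$, such that the loading assigns a signal to every wire with the following properties.
\begin{enumerate}[label=\roman*),nosep]
\item The input wire carries the seed, and all gate outputs satisfy the gate law.
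\item There is a path of total volume~$10$ that contains at most one edge with a queue. For $t\in I$, exactly $5+t+x(t)$ of its volume has reached $v^*$ by time $c^*+t$, where $x$ is the signal on the output wire.
\end{enumerate}
The construction takes time polynomial in $\ell$, $\log\sum_iR_i$ and the encoding length of the seed. If all $R_i$ equal~$1$, the instance is acyclic, has unique routes, and every path contains at most two edges that ever have a queue. For the seed $t/2$, its data then have size $O(\ell)$ and bounded denominators.
\end{lemma}

\begin{proof}
We use two integer constants, a waiting time~$\Delta$ and a period~$\Pi$. They depend only on the set of modules. We specify $\Delta$ below, independently of~$\Pi$, and then take $\Pi$ large enough.

\paragraph{Stations.}
Each gate of each $\mathcal M_i$ gets an edge with capacity~$\nu$ and free flow time~$1$, called its \emph{station}. The station is shared by the $R_i$ copies of the gate. All other edges are \emph{connectors}, whose capacities are so large that they never have a queue. Connectors from~$s$ and to~$d$ have free flow time~$1$ and are private to their path. We describe inflows by the rate at which they reach their first station.

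Let $n_0$ bound the number of gates in a module, and number the gates of each module topologically. The $i$-th gate of the $r$-th module copy in the circuit has \emph{firing time} $c=c_0+r\Pi+i\Pi/n_0$. The offset $c_0$ only ensures that all inflows start late enough. Its \emph{local time} is the real time minus~$c$. The firing times at a station are $\Pi$ apart, and along every wire the firing time increases by at least $\Pi/n_0$.

\paragraph{Packets.}
A wire from gate $g$ to gate~$g'$ is realized by a \emph{packet} of flow of volume~$10$. It travels from~$s$ to the station of~$g$, along a connector to the station of~$g'$, and then to~$d$. It enters the station of~$g$ during the local times $[-\Pi/2,\Pi/2]$. Let $c$ and $c'$ be the two firing times.
\begin{itemize}
\item For output~$j$ of a linear gate, the packet has rate $\Gamma'$ on~$I_j$. The free flow time between the tails of the two stations is $c'-c-\Delta-\theta_j$.
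\item For a reflecting gate, the packet has rate~$1$ on~$I^+$. The free flow time is $c'-c$.
\end{itemize}
This accounts for volume~$8$. One further unit is spread evenly over the earlier part of $[-\Pi/2,\Pi/2]$, and one over the later part. These two units make the rate strictly positive, as Lemma~\ref{lem:train} requires, and their rates tend to~$0$ as $\Pi$ grows. For $u\in I^+$, the volume $5+u$ has entered by local time $\varphi_j(u)$ in the first case, and by local time~$u$ in the second.

We \emph{define} the signal~$x$ of the wire as follows. For $t\in I$, the volume of the packet that has entered the station of~$g'$ by time $c'+t$ is $5+t+x(t)$.

The packet of the input wire comes directly from~$s$. Its cumulative volume is prescribed on~$I$ by the seed, and interpolates linearly to $0$ at $-\Pi/2$ and to $10$ at~$\Pi/2$. For the output wire, a new node~$v^*$ takes the place of the second station, and $c'=c^*=c+\Pi$.

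\paragraph{Fillers.}
Each gate copy also receives a \emph{filler}. This is a flow from $s$ through its station to~$d$ that enters during the local times $[-\Pi/2,\Pi/2]$. For a reflecting gate, the filler has rate $\nu-2$ on $[-2,3]$ and rate~$1$ elsewhere.

For a linear gate, let $U(t)$ be the volume of the filler and the $l$ output packets that has entered by local time~$t$. We choose the filler such that
\begin{equation}\label{eq:U}
U(t)=\nu\bigl(\Pi/2+\Gamma(t)\bigr)-k(5+t)\quad\text{for }t\in I,\qquad U(\Pi/2)=\nu\Pi-10k,
\end{equation}
with a constant filler rate on either side of~$I$. For large~$\Pi$ all its rates are positive. On~$I$ this follows from \eqref{eq:admissible}, and the volume on either side is $\nu\Pi/2+O(1)$. The cumulative filler volume is within a constant of $\nu(t+\Pi/2)$ on~$I$ and at $\pm\Pi/2$, and it is linear in between. Hence,
\[
|U(t)-\nu(t+\Pi/2)|\le C_1\qquad\text{on }[-\Pi/2,\Pi/2]
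\]
for a constant $C_1$ that depends on neither $\Pi$ nor~$\Delta$. We fix $\Delta\ge5$ such that $\nu\Delta>C_1+20k$ for all linear gates.

Finally, we preload the station of each linear gate. Let $t_0$ be its first firing time minus $3\Pi/2$. An additional flow enters at rate~$\nu$ during $[t_0,t_0+\Pi]$, with an extra volume of $\nu\Delta$ during $[t_0,t_0+1]$.

\begin{claim}\label{claim:stations}
For every gate copy, the gate law holds. Moreover, each of its output packets reaches the next gate entirely within that gate's local times $[-\frac34\Pi,\frac34\Pi]$.
\end{claim}

\begin{proof}
We assume $\Pi/4>\Delta+|\theta_j|$ for all offsets. Waiting times are nonnegative, so no packet arrives before local time $-\frac34\Pi$. For the upper bound it suffices to show that a packet waits at most $2\Delta$ at its first station if the gate is linear, and at most~$5$ if it is reflecting. We use induction on the firing time. Thus, the input packets of the current gate copy, and of all earlier copies at its station, arrive within the stated range.

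\emph{Linear gates.} Consider the $r$-th copy at a station and a local time $t\in[-\Pi/2,\Pi/2]$. Let $Y(t)$ be the total volume that has entered the station, minus $\nu$ times the time elapsed since~$t_0$. Let $Z(t)$ be the volume of input packets, of all copies, that has entered. By \eqref{eq:U},
\[
Y(t)=\nu\Delta+\bigl(U(t)-\nu(t+\Pi/2)\bigr)+\bigl(Z(t)-10k(r-1)\bigr).
\]
The input packets of the copies up to $r-2$ have entered completely, and those of the copies from $r+2$ on have not started to enter. So the last bracket lies in $[-10k,20k]$, and $0<Y(t)<2\nu\Delta$. The quantity $Y$ was also nonnegative during the preloading and during all earlier periods. By \eqref{eq:queue}, the queue therefore equals~$Y(t)$, and the waiting time is below~$2\Delta$.

Now let $t\in I$. The input packets of all earlier copies have entered completely, and those of later copies have not started. So the last bracket equals $k(5+t)+z(t)$, and \eqref{eq:U} gives
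\[
t+\frac{Y(t)}{\nu}=\Delta+\Gamma(t)+\frac{z(t)}{\nu}.
\]
For $t=\varphi_j(u)$ this is $\Delta+\theta_j+u+\delta(u)$. By \eqref{eq:fifo}, exactly the volume $5+u$ of packet~$j$ has reached the next gate at its local time $u+\delta(u)$. This is the gate law.

\emph{Reflecting gates.} All input packets come from one station of capacity at most $\nu-3$. Hence, the inflow rate is at most $2\nu$ during the local intervals $[-2,3]$, and at most $\nu-1$ at all other times. The queue is thus at most $5\nu$, and it is empty again by local time $3+5\nu<\Pi/2$. In particular, the waiting time is at most~$5$, and the queue is empty on $[-3,-2]$. On $[-2,3]$ the cumulative inflow is $\nu t+x(t)$ plus a constant. By \eqref{eq:queue}, the waiting time at local time $u\in I$ is exactly~$\delta(u)$. The gate law follows as before.
\end{proof}

\paragraph{Size of the instance.}
The packets of an internal wire of $\mathcal M_i$ all use the same path and form $R_i$ consecutive periods of one positive step function. The same is true for the fillers of a station. The packets of an external output wire consist of $R_i-1$ such periods, leading to the next copy of~$\mathcal M_i$, and one single packet leading onward. The two stations of each path are distinct by the second condition on modules, so all paths are simple. We produce every inflow with more than one period by Lemma~\ref{lem:train}, taking for~$v$ the tail of the first station and continuing the arriving paths as prescribed. An offset $c_0=O(1+\max_i\log R_i)$ suffices. This gives the stated running time.

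If all $R_i$ equal~$1$, Lemma~\ref{lem:train} is not needed. The firing times then order the stations topologically, and every path contains at most two stations. For the seed $t/2$, all data come from a fixed finite set, up to shifts of breakpoints by multiples of~$\Pi$. Finally, for each wire from $g$ to~$g'$, the gate $g$ has only one output or $g'$ has only one input. Since the circuit is acyclic, the wire is the only connection from $g$ to~$g'$. So routes are unique.
\end{proof}

\subsection{Small Signals}

For small delays the gate law is close to $y=-\delta$. We define the \emph{ideal} signals of a circuit by using $y=-\delta|_I$ at every gate. They are positively homogeneous in the input. We say that a signal~$x$ \emph{represents} $f:X\to\R$ with \emph{scale} $\sigma>0$ if $x(-u)=\sigma f(u)$ for all $u\in X$. The sign accounts for the fact that (M) looks to the right, whereas a queue looks into the past.

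\begin{lemma}\label{lem:compile}
For every block there are a module and an integer $p\ge0$ with the following property. If the input signals represent some functions with a common scale~$\sigma$, then the ideal output signals represent the corresponding outputs of the block with scale $2^{-p}\sigma$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $\sigma=1$. Given a time change~$\varphi$, extend $t\mapsto-\varphi(-t)$ from~$X$ to an increasing piecewise linear bijection $I^+\to I$, and let $\Gamma$ be its inverse. With all offsets equal to~$0$, condition \eqref{eq:admissible} holds for any $k$ and~$l$ and every sufficiently large rational~$\nu$. If the sum of the inputs represents~$f$, each ideal output represents $-f\circ\varphi$, and the scale is divided by~$\nu$. This gives three operations.
\begin{itemize}[nosep]
\item With $\varphi=\id$ and $k=1$, we can copy a function any number of times, or discard it.
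\item With $\varphi=\id$ and $l=1$, we can add functions of equal scale.
\item For $c\neq0$, a chain of one or two gates with $k=l=1$ turns $f$ into $c\cdot(f\circ\varphi)$, with any prescribed sufficiently small rational scale.
\end{itemize}
We follow each output of the first two operations by such a chain, which also corrects the sign. This implements~(L).

If the input of a reflecting gate represents~$f$, its ideal output represents $u\mapsto\min_{u\le v\le2}f(v)-f(u)$. We put a chain in front of the gate and choose its capacity large enough. Adding a copy of~$f$ then implements~(M). At the end, chains bring all outputs to a common scale~$2^{-p}$. The chains also ensure the three conditions on modules.
\end{proof}

\begin{lemma}\label{lem:error}
For every finite set of modules there is a constant $K\ge3$ with the following property. Consider a circuit with $S$ gates, and let $\bar x_w$ be the ideal signal on wire~$w$ for the input $t\mapsto t$. Let $x_w$ be signals that satisfy the gate law for the input $t\mapsto\alpha t$, where $0<\alpha\le K^{-5S}$. Then $|x_w-\alpha\bar x_w|\le\alpha^2K^{5S}$ on~$I$ for all wires~$w$.
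\end{lemma}

\begin{proof}
Let $\|f\|$ be the maximum of $\sup|f|$ and the Lipschitz constant of~$f$. There are finitely many types of gates. So we can choose $K\ge3$ such that, for each of them, $\|\delta\|$ is at most $K$ times the largest norm of an input, and the map from inputs to delays is $K$-Lipschitz in the supremum norm.

Number the gates topologically. We show that every output~$w$ of the $r$-th gate satisfies
\[
\|\bar x_w\|\le K^{r+1}\qquad\text{and}\qquad|x_w-\alpha\bar x_w|\le\alpha^2K^{5r}.
\]
The input wire satisfies this with $r=0$. Let $\delta$ and $\bar\delta$ be the actual and the ideal delay of an output of the $r$-th gate. By induction and homogeneity, $\|\bar\delta\|\le K^{r+1}$ and $|\delta-\alpha\bar\delta|\le\alpha^2K^{5r-4}\le\alpha$. Hence, $|\delta|\le2\alpha K^{r+1}\le1$. Any $t\in I$ can thus be written as $u+\delta(u)$, and the gate law gives
\begin{align*}
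|x_w(t)-\alpha\bar x_w(t)|&=|\delta(u)-\alpha\bar\delta(t)|\le|\delta(u)-\alpha\bar\delta(u)|+\alpha K^{r+1}|\delta(u)|\\
&\le\alpha^2\bigl(K^{5r-4}+2K^{2r+2}\bigr)\le\alpha^2K^{5r}.\qedhere
\end{align*}
\end{proof}

\subsection{Attenuation and Amplification}

Lemma~\ref{lem:error} needs a tiny input and yields a tiny output. The following two modules lead into and out of this regime, and we analyze them exactly. All their gates are linear, with $\nu=2$ and $\Gamma(t)=32t$. A \emph{relay} is such a gate with $k=l=1$ and offset~$0$.

The \emph{attenuator} consists of two relays in series. The \emph{amplifier} starts with a gate that has one input and $16$ outputs with offsets $\theta_j=8j-68$. Its intervals $I_j$ divide $X$ into $16$ equal parts. Each output passes through a relay, and the relays feed a gate with $16$ inputs, one output and offset~$0$. Condition \eqref{eq:admissible} holds for all these gates, because $64>16+32$ and the intervals~$I_j$ of a gate have disjoint interiors. This disjointness is what allows the first gate to serve $16$ outputs with capacity~$2$.

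\begin{lemma}\label{lem:amp}
Assume that the gate law holds.
\begin{enumerate}[label=\alph*),nosep]
\item A sequence of $r$ attenuators turns $t\mapsto t/2$ into $t\mapsto\alpha t$ with $\alpha\in2^{-12r}[\frac14,\frac12]$.
\item If the input of an amplifier maps $X$ into an interval $A\subseteq[-\frac12,\frac12]$, its output maps $I$ into~$-2A$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For an input $at$ with $0<|a|\le\frac12$, a relay has delay $\delta(u)=au/64$. By \eqref{eq:law}, its output is $a't$ with $a'=-a/(64+a)$. This means $1/a'+\frac1{65}=-64\,(1/a+\frac1{65})$. Therefore, $1/\alpha=2^{12r}(2+\frac1{65})-\frac1{65}$.

b) If $|\delta|\le1$, then by \eqref{eq:law} every value of the output is a value of~$-\delta$. The first gate reads its input only on~$X$, so its outputs take values in~$-A/2$. The relays produce values in~$A/4$, and their sum takes values in~$4A$. The last delay thus takes values in $2A\subseteq[-1,1]$.
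\end{proof}

\subsection{From Signals to Travel Times}

\begin{lemma}\label{lem:readout}
Consider an instance from Lemma~\ref{lem:realize}, with volume~$Q$, time bound~$H$ and output signal~$x$. Let $\Lambda\ge\max\{2,QH\}$ be an integer. One can add a constant number of edges and paths, including a path~$P$ with a departure time~$\theta$, such that
\begin{itemize}[nosep]
\item $C\le2\Lambda$ and $D_P(\theta)=4$ if $x(I)\subseteq[-\frac12,-\frac1{64}]$, and
\item $C\ge\Lambda^2/256$ and $D_P(\theta)\ge\Lambda$ if $x(I)\subseteq[\frac1{64},\frac12]$.
\end{itemize}
This preserves acyclicity, unique routes and the bound of two queues per path.
\end{lemma}

\begin{proof}
Let $\mu=\frac1{64}$, and measure time relative to~$c^*$. Attach two consecutive edges $e_1,e_2$ to~$v^*$, each with capacity $\mu/\Lambda$ and free flow time~$1$. They are used by three flows, joined to $s$ and~$d$ by private connectors.
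\begin{itemize}[nosep]
\item The \emph{trigger} is the part of the output packet between the cumulative volumes $5$ and $5+\mu$. We split it off as a path of its own, which continues from~$v^*$ through~$e_1$.
\item The \emph{probe} $P$ enters $e_1$ at rate~$1$ during $[0,\mu]$ and continues through~$e_2$. Let $\theta$ be the departure time of its first particle.
\item The \emph{stream} enters $e_2$ at rate $\mu/\Lambda$ during $[1+\Lambda,\,1+\Lambda+\Lambda^2]$.
\end{itemize}
None of this affects the original edges. The total time spent on them is at most $QH\le\Lambda$.

In the first case, the trigger reaches $v^*$ during $[\mu,1]$, that is, after the probe. So $D_P(\theta)=4$. The probe enters $e_2$ at rate $\mu/\Lambda$ during $[1,1+\Lambda]$, and no queue forms there. Waiting times on $e_1$ are at most~$2\Lambda$. Hence, $C\le\Lambda+2\mu(2\Lambda+4)+3\mu\Lambda\le2\Lambda$.

In the second case, the trigger reaches $v^*$ during $[-1,0]$. The first particle of the probe then waits for a time $t_1\in[\Lambda-1,\Lambda]$, so $D_P(\theta)\ge\Lambda$. The probe enters $e_2$ at rate $\mu/\Lambda$ during $[1+t_1,\,1+t_1+\Lambda]$. It overlaps with the stream for a time of at least $\Lambda/2$, which creates a queue of at least~$\mu/2$. The stream keeps this queue from shrinking for a further time of at least $\Lambda^2-\Lambda$. Hence, $C\ge\frac\mu2(\Lambda^2-\Lambda)\ge\Lambda^2/256$.
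\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
The signal $t\mapsto t$ represents $-\id$, so we put the block $f\mapsto-f$ in front of the program. We then replace every block by its module from Lemma~\ref{lem:compile}. The resulting circuit has $S=O(R)$ gates. For the input $t\mapsto t$, its ideal output represents the output of the program with scale~$2^{-p}$, where $p=O(R)$ is a known integer. Choose an integer $r=O(R+\kappa)$ with
\[
2^{-12r}\le K^{-5S}\,2^{-p-\kappa-2},
\]
put $r$ attenuators in front, and use the seed~$t/2$.

Assume that the program is $\kappa$-positive. The negative case is the same with all signs reversed. The attenuators produce $t\mapsto\alpha t$ as in Lemma~\ref{lem:amp}a). By Lemma~\ref{lem:error}, the actual output differs from $\alpha$ times the ideal output by at most $\alpha2^{-p-\kappa}/4$. On~$X$ it therefore takes values in
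\[
\alpha\,2^{-p-\kappa}\bigl[\tfrac14,\tfrac74\bigr]\subseteq2^{-m}\bigl[\tfrac1{16},1\bigr],\qquad\text{where }m=12r+p+\kappa .
\]
We append $m-1$ or $m-2$ amplifiers, whichever number is even. By Lemma~\ref{lem:amp}b), the final signal maps $I$ into $[\frac1{64},\frac12]$.

We realize the whole circuit by Lemma~\ref{lem:realize}, and apply Lemma~\ref{lem:readout} with $\Lambda=\max\{\lceil QH\rceil,1024\rho\}$. This gives the required gaps with $B=2\Lambda$ and $B'=4$.

The circuit is described by $\ell+3$ modules with repetition counts $O(R+\kappa)$, which proves version~a). For version~b) we list every module copy separately, so that all repetition counts are~$1$. Then $Q$, $H$ and $\Lambda$ are polynomial in $R$, $\kappa$ and~$\rho$, and all denominators divide a constant multiple of~$\Lambda$. Rescaling time and volume makes all data integral and multiplies $B$ and $B'$ by known factors. In both versions $\rho$ enters only through~$\Lambda$, which gives the last statement of the theorem.
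\end{proof}

We record two further consequences of the construction.

\begin{corollary}\label{cor:sensitive}
For every $n\ge1$ there is a network of encoding length polynomial in~$n$ with two vectors of path inflows that have the following properties. They differ on only one path, and there by at most $2^{-2^n}$ at any time. Their total travel times differ by a factor of more than~$2^n$.
\end{corollary}

\begin{proof}
Take $R=2^n$ amplifiers and the two constant seeds $\pm2^{-R-1}$. The output signals are $\pm\frac12$. The two instances of Lemma~\ref{lem:realize} differ only in the packet of the input wire, whose rates differ by at most $2^{-R}/(\Pi/2-3)$. Now apply Lemma~\ref{lem:readout} with $\Lambda=\max\{\lceil QH\rceil,2^{n+10}\}$.
\end{proof}

\begin{remark}[Constant inflow rates]
The hardness of computing and approximating $D_P(\theta)$ persists if every path has a constant inflow rate on $[0,1]$ and no inflow otherwise. Rescale time so that all steps have length at least~$1$. Replace a step of value~$h$ on $[a,a+\lambda]$ by a new path with inflow rate $h\lambda$ on $[0,1]$. Give this path its own copy of the first connector, with capacity~$h$ and with the free flow time increased by~$a$. The flow behind the first edges is unchanged, and each path meets one more queue. The travel time of the first particle of the probe grows by an amount that does not depend on~$\Lambda$, so a larger~$\Lambda$ restores the gap.
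\end{remark}

\section{Conclusions and Open Problems}

We showed that network loading in the Vickrey model is \EXPSPACE-complete in general, and \PSPACE-complete for acyclic networks or unary data. Even very coarse approximations are as hard as the exact problem. The \PSPACE-hardness carries over to multi-commodity system optima.

Our instances are finely tuned: the inflows must match the capacities with great precision. It is open whether network loading becomes tractable after a small random perturbation of the data. Our graphs also have a rich structure, and we do not know the complexity for series-parallel networks or for a bounded number of paths.

For the system optimum problem we only proved a lower bound, and our instances leave the optimizer no choice. The exact complexity may well be higher once routes can be chosen. Finally, it would be interesting to know whether other flow propagation models, such as linear edge delays, can execute signal programs as well. Lemma~\ref{lem:game} would then apply to them unchanged.

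\appendix
\section{List of Symbols}

\begin{center}\small
\begin{tabular}{lp{11cm}}
Symbol & Description\\\hline
$\tau_e$, $\nu_e$, $q_e$, $T_e$ & free flow time, capacity, queue and exit time function of edge $e$\\
$h_P$, $F_{P,j}$ & inflow rate of path $P$ and its cumulative flow into the $j$-th edge\\
$D_P(\theta)$, $C$ & travel time of one particle and total travel time\\
$L$, $Q$, $H$, $\Theta$ & encoding length, total volume, time bound and depth of an instance\\\hline
$X$, $I$, $I^+$ & the intervals $[-2,2]$, $[-3,3]$ and $[-4,4]$\\
$\ell$, $R_i$, $R$ & number of blocks or modules, their repetition counts, and the sum of these\\
$b$, $N$, $M$ & base, length of a configuration and length of a play\\\hline
$\Gamma$, $\theta_j$, $\varphi_j$, $I_j$ & data of a linear gate\\
$\delta$ & delay of a gate output\\
$\Pi$, $\Delta$ & period of a station and preloaded waiting time\\
$\alpha$ & slope of the attenuated seed\\
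$\rho$, $\Lambda$ & desired gap and the parameter that produces it\\
\end{tabular}
\end{center}

\end{document}
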